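\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
\Large{\bf The Dirichlet to Neumann map for the Schr\"odinger equation with a Brownian moving boundary}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the Dirichlet to Neumann map for the linear Schr\"odinger equation on $x>l(t)$, where $l$ is a Brownian path of arbitrary variance or, more generally, an It\^o process with bounded coefficients. Almost surely the problem is well posed, and for zero Dirichlet data mass is conserved. In the Brownian case we find the exact mean-square Sobolev regularity of the solution and of its Neumann value. It is determined by the angle of a ray in the spectral plane, and it deteriorates continuously as the variance grows. The proof eliminates the unknown boundary value by means of the mass balance for an associated ODE. No argument based only on the modulus of continuity can give these results: we exhibit a convex boundary, with a better modulus than that of a Brownian path, for which a solution loses all its mass in finite time.
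\end{abstract}

\section{Introduction}

Let $l$ be a continuous function with $l(0)=0$, and let
$$
{\bf D}:\quad t>0,\quad l(t)<x<\infty .
$$
We study the problem
\begin{equation}\label{ibvp}
iq_t+q_{xx}=0\ \hbox{ in }{\bf D},\qquad q(x,0)=q_0(x),\qquad q(l(t),t)=f_0(t).
\end{equation}
Solving it amounts to constructing the Dirichlet to Neumann map, which sends $(q_0,f_0)$ to $f_1(t)=q_x(l(t),t)$. For convex $C^2$ boundaries, Fokas and Pelloni \cite{FP07} characterised $f_1$ by a Volterra equation. Other equations, and time-dependent intervals, are treated in \cite{FP12,FPX}, always for differentiable boundaries.

There is a real obstruction to rough boundaries. The Volterra kernel in \cite{FPX} has size $|l(t)-l(s)|(t-s)^{-3/2}$, and the scaling of (\ref{ibvp}) leaves the H\"older-$\frac12$ seminorm of $l$ invariant. For a Brownian path this seminorm is infinite on every interval, and the kernel is not integrable. A rough wall transfers mass to high frequencies, and there is no maximum principle to prevent mass from reaching infinite frequency in finite time. We show that for a Brownian wall this never happens, however large the variance, and we determine how fast the transfer is.

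Let $B$ be a Brownian motion for a filtration $({\cal F}_t)$ satisfying the usual conditions, and let
\begin{equation}\label{ito}
l(t)=\int_0^t\sigma(s)\,dB(s)+\int_0^tb(s)\,ds,\qquad |\sigma|\le\sigma_0,\quad |b|\le b_0,
\end{equation}
with $\sigma,b$ real and progressively measurable. No smallness is assumed. By the {\em Brownian case} we mean $\sigma\equiv\sigma_0>0$, $b\equiv0$. The choice $\sigma\equiv0$ covers all Lipschitz curves. Almost surely $l$ is locally H\"older continuous of every order $\alpha<\frac12$. Define
\begin{equation}\label{gstar}
\theta_*={\rm arccot}\,\frac{\sigma_0^2}{2}\in\Big(0,\frac\pi2\Big],\qquad
\gamma_*=\frac{\theta_*}{\pi-\theta_*}\in(0,1].
\end{equation}
For example, $\gamma_*=\frac13$ when $\sigma_0^2=2$, and $\gamma_*\sim 2/(\pi\sigma_0^2)$ as $\sigma_0\to\infty$.

We first give a meaning to the two boundary values. Functions of $x$ are extended by zero to the left of the boundary, $\|\cdot\|$ is the $L^2$ norm in $x$, and $(v,\phi)=\int v\phi\,dx$. The Dirichlet condition is understood as
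\begin{equation}\label{bc}
\int_0^T\!\!\int_{l(t)}^{l(t)+1}\frac{|q(x,t)-f_0(t)|^2}{(x-l(t))^{2+\gamma}}\,dx\,dt<\infty\qquad\hbox{for all }T,
\end{equation}
for some $\gamma>0$. The Neumann value is the distribution $f_1=F'$, where $F=0$ for $t<0$ and
\begin{equation}\label{flux}
F(t)=i(q(t)-q_0,\chi)+\int_0^t(q(s),\chi'')\,ds+i\int_0^tf_0\,dl .
\end{equation}
Here $\chi\in C_c^\infty(\R)$ equals $1$ near $l([0,t])$, and the last integral is defined by integration by parts. For classical solutions, Green's theorem shows that $F'=q_x(l(t),t)$.

Let $l_n$ be the polygon interpolating $l$ at the times $j/n$, and let $q_n$ solve (\ref{ibvp}) with $l_n$ in place of $l$. This solution is elementary and is recalled in Section \ref{DtN}. When $f_0=0$ we set
$$
I_1(\gamma)=\E\int_0^\infty\re^{-2t}\|q(t)\|^2_{H^{\gamma/2}(\R)}dt,\qquad
I_2(\gamma)=\E\iint_{\bf D}\frac{\re^{-2t}|q|^2\,dx\,dt}{(x-l(t))^{2+\gamma}},
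$$
$$
I_3(\gamma)=\E\,\|\re^{-t}f_1\|^2_{H^{(\gamma-1)/4}(\R)} .
$$

\begin{thm}\label{main}
Let $l$ be given by (\ref{ito}).

{\rm (i)} With probability one, the following hold for all $q_0\in L^2(0,\infty)$ and all $f_0\in H^1_{\rm loc}[0,\infty)$.
\begin{itemize}
\item For every $T$, the $q_n$ converge in $C([0,T];L^2(\R))$ to a solution $q$ of the equation in ${\bf D}$. Their Neumann values converge, as distributions, to that of $q$.
\item If $f_0=0$, then $\|q(t)\|=\|q_0\|$ for all $t$. In the Brownian case, $q_0\mapsto q(t)$ is unitary from $L^2(0,\infty)$ onto $L^2(l(t),\infty)$.
\item At most one solution in ${\bf D}$ is weakly continuous in $L^2$, has initial value $q_0$, and satisfies (\ref{bc}) for some $\gamma>0$.
\end{itemize}

{\rm (ii)} Let $0<\gamma<\gamma_*$, and fix $q_0\in H^{\gamma/2}(0,\infty)$ and $f_0\in H^1_{\rm loc}[0,\infty)$. Then almost surely $q$ satisfies (\ref{bc}), and $f_1\in H^{(\gamma-1)/4}(0,T)$ for all $T$. If $f_0=0$, then
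$$
I_1(\gamma)+I_2(\gamma)+I_3(\gamma)\le C(\gamma,\sigma_0,b_0)\,\|q_0\|^2_{H^{\gamma/2}} .
$$

{\rm (iii)} In the Brownian case, if $f_0=0$ and $q_0$ is any nonzero element of $H^{\gamma_*/2}(0,\infty)$, then
$$
I_1(\gamma_*)=I_2(\gamma_*)=I_3(\gamma_*)=\infty .
$$
\end{thm}

In the Brownian case with $f_0=0$, Remark \ref{chaos} also gives an explicit convergent series for the solution, and hence for $f_1$. Proposition \ref{loss} shows that part (i) fails for a deterministic convex curve with modulus of continuity $\sqrt{h\log\log(1/h)}$. This is smaller than L\'evy's modulus $\sqrt{h\log(1/h)}$ for Brownian motion.

We write $\nu=\sigma^2/2$ and
$$
k=k_R-i\kappa=r\re^{-i\theta},\quad \kappa>0,\qquad \hat v(k)=\int_0^\infty\re^{-ikx}v(x)\,dx .
$$
The construction has three steps, which we outline for $f_0=0$.

\smallskip
{\bf 1.} {\em Write the global relation as a stochastic differential equation.} For $u(x,t)=q(x+l(t),t)$ it reads
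\begin{equation}\label{gr}
d\hat u(k)=-(i+\nu)k^2\hat u(k)\,dt+ik\,\hat u(k)\,dl-i\,dF .
\end{equation}

\smallskip
{\bf 2.} {\em Eliminate the unknown boundary value.} Let $\mu$ be the square-integrable solution of
\begin{equation}\label{ode}
\mu_x-ik\mu=u,\qquad x>0 .
\end{equation}
Its mass balance does not contain $F$:
$$
d\|\mu\|^2=(2k_R-\sigma^2\kappa)|\hat u(k)|^2dt-|\hat u(k)|^2dl .
$$
In the Brownian case the first term vanishes on the ray $\theta=\theta_*$, and the second has mean zero. Integration along this ray produces a quadratic form of order $\gamma$ in $u$, which controls the $H^{\gamma/2}$ norm when $\gamma<\gamma_*$. This step is carried out in Section \ref{spec}.

\smallskip
{\bf 3.} {\em Pass from mean values to individual paths.} The estimates of step 2 imply (\ref{bc}). In Section \ref{DtN} we show, by a deterministic argument, that this decay outweighs the growth of the Neumann values of the polygonal problems.

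\smallskip
Section \ref{sharp} contains the proof of part (iii) and the counterexample.

\section{The spectral analysis of the ODE and the elimination of the unknown boundary value}\label{spec}

For $v\in L^2(0,\infty)$, and for a process $Y$, we use the notation
$$
|v|_p^2=\int_\R|\xi|^p|\hat v(\xi)|^2d\xi,\qquad \av{Y}=\E\int_0^\infty\re^{-2t}Y(t)\,dt .
$$
By the Cauchy--Schwarz inequality, $|\hat v(k)|^2\le\|v\|^2/(2\kappa)$. We also set $X=H^2\cap H^1_0(0,\infty)$.

\begin{lem}\label{rays}
Let $M_p(\theta)=\int_0^\infty r^p|\hat v(r\re^{-i\theta})|^2dr$. If $0<p<3$ and $0<\theta_1<\theta<\theta_2<\pi$, then $M_p(\theta)\le M_p(\theta_1)+M_p(\theta_2)$. If $0<p<1$, then $M_p(\theta)\le|v|_p^2$.
\end{lem}

{\bf Proof:} For $\delta>0$, regard $k^{(p+1)/2}\hat v(k)(1+i\delta k)^{-2}$ as a function of $\log k$. It is analytic in the strip $\theta_1\le\theta\le\theta_2$ and decays exponentially at both ends. By Plancherel's theorem, its squared $L^2$ norm on a line of constant $\theta$ has the form $\int\re^{2\theta\eta}dm(\eta)$ with $m\ge0$, and so is convex in $\theta$. Since $|1+i\delta k|\ge1$, letting $\delta\to0$ proves the first claim. For $v\in C_c^\infty(0,\infty)$ we may take $\theta_1=0$ and $\theta_2=\pi$. Density and Fatou's lemma then give the second claim. {\bf QED}

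\begin{prop}\label{apriori}
Let $0<\gamma<\gamma_*$, and let $u_0$ be ${\cal F}_0$-measurable with $\|u_0\|_{H^{\gamma/2}(0,\infty)}\le1$. There is an adapted process $u$, weakly continuous in $L^2(0,\infty)$, such that $\|u(t)\|\le\|u_0\|$,
\begin{equation}\label{weak}
(u(t),\phi)=(u_0,\phi)+\int_0^t(i+\nu)(u,\phi'')\,ds-\int_0^t(u,\phi')\,dl,\qquad\phi\in X,
\end{equation}
and
\begin{equation}\label{est}
\av{|u|_\gamma^2}+\av{\int_0^\infty\frac{|u|^2\,dx}{x^{2+\gamma}}}
+\int_0^\infty\kappa^{\gamma+2}\av{|\hat u(-i\kappa)|^2}d\kappa\le C(\gamma,\sigma_0,b_0).
\end{equation}
\end{prop}

{\bf Proof:} {\bf (a)} For $\eps>0$, consider the regularised problem
\begin{equation}\label{visc}
du=(i+\eps+\nu)u_{xx}\,dt+u_x\,dl,\qquad u(0,t)=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
Its coefficients are bounded, and for $v\in H^1_0$ we have the coercivity identity
$$
2\,{\rm Re}\,\big((i+\eps+\nu)v''+bv',\bar v\big)+\sigma^2\|v'\|^2=-2\eps\|v'\|^2 .
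$$
Under these conditions the variational theory of stochastic evolution equations \cite[Theorems 4.2.4 and 4.2.5]{LR} provides a unique adapted solution $u=u^\eps$ with paths in $C([0,T];L^2)\cap L^2(0,T;H^1_0)$, together with It\^o's formula for $\|u\|^2$. Since ${\rm Re}\,(u_x,\bar u)=0$, this formula is
\begin{equation}\label{mass}
d\|u\|^2=-2\eps\|u_x\|^2dt .
\end{equation}
Until part (e), $u$ denotes $u^\eps$, and constants are independent of small $\eps$.

\smallskip
{\bf (b)} The square-integrable solution of (\ref{ode}) is
$$
\mu(x)=R_ku(x)=-\int_x^\infty\re^{ik(x-y)}u(y)\,dy .
$$
The operator $R_k$ commutes with $\partial_x$ and has norm at most $1/\kappa$ on $L^2$. It also maps $H^{-1}$ to $L^2$, because its adjoint maps $L^2$ to $H^1_0$. Thus $\mu\in H^2$ for almost all $t$, and $\mu$ satisfies the equation in (\ref{visc}) in $L^2$. Its boundary values are
$$
\mu(0)=-\hat u(k),\qquad \mu_x(0)=ik\mu(0),
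$$
the second because $u(0)=0$. Therefore
$$
(\mu_{xx},\bar\mu)=-ik|\hat u(k)|^2-\|\mu_x\|^2,\qquad 2\,{\rm Re}\,(\mu_x,\bar\mu)=-|\hat u(k)|^2 ,
$$
and It\^o's formula gives
\begin{equation}\label{mubal}
d\|\mu\|^2=-2\eps\|\mu_x\|^2dt+c_k|\hat u(k)|^2dt-\sigma|\hat u(k)|^2dB,
\end{equation}
where
$$
c_k=2k_R-(\sigma^2+2\eps)\kappa-b .
$$
Define $N_k(v)=\|v\|^2-|k|^2\|R_kv\|^2$. We combine (\ref{mass}) with (\ref{mubal}), multiply by $\re^{-2t}$, integrate and take expectations. The stochastic integral has a bounded integrand, so it drops out, and we obtain
\begin{equation}\label{key}
2\av{N_k(u)}+2\eps\av{N_k(u_x)}+|k|^2\av{c_k|\hat u(k)|^2}=\E N_k(u_0).
\end{equation}

\smallskip
{\bf (c)} We now integrate $N_k$ along a ray. If $v$ is extended by zero, the formula for $R_kv$ gives $-\hat v(k)\re^{ikx}$ on $x<0$. The resulting function on $\R$ has Fourier transform $\hat v(\xi)/(i(\xi-k))$. Hence
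\begin{equation}\label{planch}
\|R_kv\|^2_{L^2(0,\infty)}=\frac1{2\pi}\int_\R\frac{|\hat v(\xi)|^2}{|\xi-k|^2}\,d\xi-\frac{|\hat v(k)|^2}{2\kappa}.
\end{equation}
For $\Lambda<\infty$, set $Q^\Lambda_\theta(v)=\int_0^\Lambda r^{\gamma-1}N_{r\re^{-i\theta}}(v)\,dr$. By (\ref{planch}),
$$
Q^\Lambda_\theta(v)=\frac1{2\pi}\int_\R K^\Lambda_\theta(\xi)|\hat v(\xi)|^2d\xi
+\frac1{2\sin\theta}\int_0^\Lambda r^\gamma|\hat v(r\re^{-i\theta})|^2dr,
$$
where
$$
K^\Lambda_\theta(\xi)=\int_0^\Lambda r^{\gamma-1}\frac{\xi^2-2r\xi\cos\theta}{\xi^2-2r\xi\cos\theta+r^2}\,dr .
$$
Since $0<\gamma<1$, scaling $r$ by $|\xi|$ shows that $|K^\Lambda_\theta(\xi)|\le C|\xi|^\gamma/\sin\theta$. With Lemma \ref{rays}, this yields
\begin{equation}\label{upper}
|Q^\Lambda_\theta(v)|\le\frac{C}{\sin\theta}\,|v|_\gamma^2,\qquad0<\theta<\pi,
\end{equation}
uniformly in $\Lambda$. The classical integral
$$
\int_0^\infty\frac{r^{a-1}\,dr}{1+2r\cos\varphi+r^2}=\frac{\pi\sin((1-a)\varphi)}{\sin\varphi\,\sin\pi a},\qquad 0<a<2,\ a\ne1,
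$$
used with $\varphi=\pi-\theta$ and $a=\gamma,\gamma+1$, gives
\begin{equation}\label{Kinf}
K^\infty_\theta(\xi)=\frac{\pi\sin\big((1+\gamma)(\pi-\theta)\big)}{\sin\theta\,\sin\pi\gamma}\,\xi^\gamma,\qquad\xi>0 .
\end{equation}

Because $\gamma<\gamma_*$, we can choose $\theta_0<\theta_*$ with $\gamma<\theta_0/(\pi-\theta_0)$. Then (\ref{Kinf}) is positive at $\theta=\theta_0$. For $\xi>0$ the integrand of $K^\Lambda_{\theta_0}$ is first positive and then negative, so every truncated integral is positive as well. For $\xi<0$ the integrand is positive throughout. Consequently
\begin{equation}\label{lower}
Q^\Lambda_{\theta_0}(v)\ge0,\qquad\liminf_{\Lambda\to\infty}Q^\Lambda_{\theta_0}(v)\ge c\,|v|_\gamma^2,\qquad v\in L^2(0,\infty),
\end{equation}
with $c>0$.

\smallskip
{\bf (d)} Since $2\cot\theta_0>\sigma_0^2$, there are $c_0,r_0>0$ such that, for small $\eps$,
\begin{equation}\label{sign}
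\pm c_k\ge c_0r-b_0{\bf 1}_{r<r_0},
\end{equation}
with the upper sign for $0<\theta\le\theta_0$ and the lower sign for $\pi-\theta_0\le\theta<\pi$. Write
$$
\rho(k)=\av{|\hat u(k)|^2},\qquad A(\theta)=\int_0^\infty r^{\gamma+2}\rho(r\re^{-i\theta})\,dr .
$$
The bound $\rho(k)\le C/\kappa$ implies $\int_0^{r_0}r^{\gamma+1}\rho(r\re^{-i\theta})\,dr\le C/\sin\theta$.

Multiply (\ref{key}) by $r^{\gamma-1}$ and integrate over $0<r<\Lambda$. First take $\theta=\theta_0$. By (\ref{upper}), (\ref{lower}), (\ref{sign}) and Fatou's lemma,
\begin{equation}\label{first}
\av{|u|_\gamma^2}+\eps\av{|u_x|_\gamma^2}\le C .
\end{equation}
Next take any $\theta$ in one of the two ranges of (\ref{sign}). By (\ref{upper}) and (\ref{first}), the three terms involving $Q^\Lambda_\theta$ are at most $C/\sin\theta$ in modulus. Hence
\begin{equation}\label{A}
A(\theta)\le C/\sin\theta .
\end{equation}
Lemma \ref{rays} extends (\ref{A}) to $\theta_0<\theta<\pi-\theta_0$. Finally, Plancherel's theorem on horizontal lines gives
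$$
\frac{2\pi\,\Gamma(\gamma+2)}{2^{\gamma+2}}\av{\int_0^\infty\frac{|u|^2dx}{x^{2+\gamma}}}
=\iint_{\kappa>0}\kappa^{\gamma+1}\rho(k)\,dk_R\,d\kappa
=\int_0^\pi(\sin\theta)^{\gamma+1}A(\theta)\,d\theta\le C .
$$
Together with (\ref{first}), and (\ref{A}) at $\theta=\pi/2$, this proves (\ref{est}) for $u^\eps$.

\smallskip
{\bf (e)} Along a sequence $\eps\to0$, the $u^\eps$ converge weakly to some $u$ in the Hilbert space of progressively measurable processes with squared norm $\av{\|u\|^2}$. The bounds $\|u\|\le\|u_0\|$ and (\ref{est}) define closed convex sets, so they hold for the limit. Both integrals in (\ref{weak}) are continuous linear functions of $u$, so (\ref{weak}) holds for almost all $t$, almost surely. Its right hand side is a continuous $X^*$-valued process. This is the required version of $u$: it is bounded in $L^2$, hence weakly continuous in $L^2$. {\bf QED}

\section{The Dirichlet to Neumann map for a random boundary}\label{DtN}

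We begin with the polygonal problem for $f_0=0$. On a side of slope $v$, the substitution $w=\re^{i(vx/2-v^2t/4)}z(x-vt,t)$ reduces it to a problem with a fixed boundary, which is solved by odd reflection. Composition gives unitary operators
$$
S_n(t,s):L^2(l_n(s),\infty)\to L^2(l_n(t),\infty),\qquad S_n(s,t)=S_n(t,s)^*,
$$
which preserve $H^1_0$. We extend them by zero to $L^2(\R)$.

Let $w$ be an $H^1_0$ solution with Neumann value $f$, and let $P={\rm Im}\,(w_x,\bar w)$. Then
$$
\frac{dP}{dt}=|f|^2,\qquad\frac d{dt}\|w_x\|^2=l_n'\,|f|^2 .
$$
On each side of the polygon these identities follow by integration by parts for smooth solutions, and in general by density. If $|l_n'|\le L$ on $[0,T]$, they imply
$$
\big|\,\|w_x(t)\|^2-\|w_x(t_*)\|^2\big|\le L\,|P(t)-P(t_*)|\le L\|w\|\big(\|w_x(t)\|+\|w_x(t_*)\|\big).
$$
Thus $\|w_x(t)\|\le\|w_x(t_*)\|+L\|w\|$, and for any $t_*\in[0,T]$,
\begin{equation}\label{rellich}
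\int_0^T|f|^2dt\le2\|w\|\big(\|w_x(t_*)\|+L\|w\|\big).
\end{equation}

The next result is deterministic.

\begin{prop}\label{compare}
Let $l$ be locally H\"older continuous of order $\alpha\le1$, and let $\gamma>0$ satisfy $\alpha(2+\gamma)>1$. Let $p:[s,T]\to L^2(\R)$ be weakly continuous, vanish for $x<l(t)$, and solve $ip_t+p_{xx}=0$ for $x>l(t)$. Suppose that
$$
J=\int_s^T\!\!\int_{l(t)}^{l(t)+1}\frac{|p|^2\,dx\,dt}{(x-l(t))^{2+\gamma}}<\infty .
$$
Then $S_n(t,s)p(s)\to p(t)$ weakly for every $t\in[s,T]$. If moreover $p(s)\in C_c^\infty(l(s),\infty)$ and $\|p(t)\|\le\|p(s)\|$ for all $t$, the convergence holds in $C([s,T];L^2(\R))$.
\end{prop}

{\bf Proof:} {\bf (a)} On $[0,T]$ we have $|l_n-l|\le\delta$ and $|l_n'|\le L$, where $\delta=Cn^{-\alpha}$ and $L=Cn^{1-\alpha}$. Fix $\varphi\in C_c^\infty(2,3)$ with $\varphi\ge0$ and $\int\varphi=1$, and set
$$
p^\delta(x,t)=\int\varphi(y)\,p(x+\delta y,t)\,dy .
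$$
This function is smooth in $x$. It solves the equation for $x>l(t)-2\delta$, a region containing the closure of the polygonal domain. The value $p^\delta(l_n(t),t)$ involves only points with $\delta<x-l(t)<4\delta$. Therefore, for large $n$,
$$
\int_s^T|p^\delta(l_n(t),t)|^2dt\le C\delta^{1+\gamma}J .
$$
Let $w_n=S_n(\cdot,t_*)g$, where $t_*\in[s,T]$ and $g\in C_c^\infty(l(t_*),\infty)$, and let $f$ be its Neumann value. For large $n$ this is an $H^1_0$ solution, and Green's formula gives
$$
\frac d{dt}(p^\delta,\bar w_n)=i\,p^\delta(l_n(t),t)\,\overline{f(t)} .
$$
By (\ref{rellich}),
\begin{equation}\label{pair}
\sup_{s\le t\le T}\big|(p^\delta(t),\bar w_n(t))-(p^\delta(s),\bar w_n(s))\big|^2
\le C_g\,J\,\delta^{1+\gamma}(1+L)\le Cn^{1-\alpha(2+\gamma)}\to0 .
\end{equation}

\smallskip
{\bf (b)} Take $t_*=t$. Since $p^\delta\to p$ in $L^2$ at each fixed time, (\ref{pair}) shows that $(S_n(t,s)p(s),\bar g)\to(p(t),\bar g)$. Every weak limit of $S_n(t,s)p(s)$ vanishes for $x<l(t)$, so the first claim follows.

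For the second claim take $t_*=s$ and $g=p(s)$. Then, uniformly in $t$,
$$
\|p^\delta(t)-w_n(t)\|^2\le2\|p(s)\|^2-2\,{\rm Re}\,(p^\delta(t),\bar w_n(t))\to0 .
$$
In particular $\|p(t)\|=\|p(s)\|$ for all $t$, so the weakly continuous function $p$ is strongly continuous. Its range is then compact in $L^2$, and $p^\delta\to p$ uniformly in $t$. {\bf QED}

\begin{prop}\label{neumann}
Let $u$ be the process of Proposition \ref{apriori}, and let $p(x,t)=u(x-l(t),t)$. Almost surely, $p$ solves the Schr\"odinger equation in ${\bf D}$, and the global relation (\ref{gr}) holds with $F$ given by (\ref{flux}) for $q=p$, $f_0=0$. Moreover,
$$
\E\,\|\re^{-t}F'\|^2_{H^{(\gamma-1)/4}(\R)}\le C(\gamma,\sigma_0,b_0).
$$
\end{prop}

{\bf Proof:} {\bf (a)} Define a continuous process $F$, with $F(0)=0$, by requiring (\ref{gr}) for $k=-i$. Since $\re^{-ikx}-\re^{-x}\in X$, equation (\ref{weak}) then gives (\ref{gr}) for every $k$ in the lower half plane.

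Let $\psi\in C_c^\infty(\R)$ equal a constant $c$ on an open interval. Consider times from a fixed $t_1$, at which $l$ lies in this interval, until $l$ leaves it. For these times, $\phi_t=\psi(\cdot+l(t))-c\,\re^{-x}$ is an $X$-valued It\^o process, and
$$
d\phi_t=\psi'(\cdot+l)\,dl+\nu\psi''(\cdot+l)\,dt .
$$
Apply It\^o's product rule to $(u(t),\phi_t)$. The terms containing $(p,\psi')\,dl$ cancel. The coefficient of $(p,\psi'')\,dt$ is $(i+\nu)+\nu-2\nu=i$, where $-2\nu$ comes from the cross variation. The terms containing $\re^{-x}$ are those that define $F$. Hence
$$
d(p,\psi)=i(p,\psi'')\,dt-ic\,dF .
$$
Letting $t_1$, the interval and $\psi$ range over suitable countable families, with $c=0$, we obtain the equation in ${\bf D}$. Taking $t_1=0$ and $\psi=\chi$, we obtain (\ref{flux}).

\smallskip
{\bf (b)} Let $\kappa\ge1$, $V(t)=\re^{-t}\hat u(-i\kappa,t)$ and $g=\re^{-t}F'$. By (\ref{gr}),
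\begin{equation}\label{V}
dV=\big((i+\nu)\kappa^2-1+\kappa b\big)V\,dt+\kappa\sigma V\,dB-i\re^{-t}dF .
\end{equation}
Multiply by $\re^{-i\omega t}$ and integrate over $t>0$. Denoting the Fourier transform in $t$ by a tilde, we find
$$
i\tilde g(\omega)=V(0)+\int_0^\infty\re^{-i\omega t}\big((i+\nu)\kappa^2-1+\kappa b-i\omega\big)V\,dt
+\kappa\int_0^\infty\re^{-i\omega t}\sigma V\,dB .
$$
Recall that $\E\int_0^\infty|V|^2dt=\rho(-i\kappa)$. Plancherel's theorem for the first integral, and It\^o's isometry for the second, give
$$
\E\int_{|\omega|\le\kappa^2}|\tilde g|^2d\omega\le C\kappa^2\,\E|\hat u_0(-i\kappa)|^2+C\kappa^4\rho(-i\kappa).
$$
Multiply by $\kappa^{\gamma-2}$ and integrate over $\kappa>1$. The left hand side becomes a constant multiple of $\E\int\max(1,|\omega|)^{(\gamma-1)/2}|\tilde g|^2d\omega$. The right hand side is bounded, by Lemma \ref{rays} and (\ref{est}). {\bf QED}

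\medskip
{\bf Proof of Theorem \ref{main}, parts (i) and (ii):}

{\bf (a)} Fix $0<\gamma<\gamma_*$. Apply Propositions \ref{apriori} and \ref{neumann} to the processes $l(s+\cdot)-l(s)$, for rational $s$, and to a countable dense set of data in $C_c^\infty(0,\infty)$. Almost surely, all the resulting solutions satisfy the hypotheses of both parts of Proposition \ref{compare}, since $\alpha$ may be taken arbitrarily close to $\frac12$. By density, $S_n(t,s)g$ converges for all $g\in L^2(\R)$ and all rational $s$, locally uniformly in $t\ge s$.

Now let $s$ be real and $g\in C_c^\infty(l(s),\infty)$. If $s'\ge s$ is close to $s$ and $n$ is large, the support of $g$ stays to the right of $l_n$ during $[s,s']$. Duhamel's formula then gives
$$
\|S_n(s',s)g-g\|\le(s'-s)\|g''\| .
$$
Taking $s'$ rational, we deduce convergence for this $s$ too. Thus, almost surely,
$$
S(t,s)=\lim_{n\to\infty}S_n(t,s)
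$$
exists strongly for all $0\le s\le t$, locally uniformly in $t$. It is an isometry from $L^2(l(s),\infty)$ into $L^2(l(t),\infty)$.

In the Brownian case, let $T$ be an integer. Then $l(T-\cdot)-l(T)$ is again a Brownian motion on $[0,T]$, and the interpolation grid is symmetric. Complex conjugation reverses time in the equation. Hence, for $s\le t\le T$, the operators $S_n(t,s)^*$ also converge strongly, to an isometry on $L^2(l(t),\infty)$. Therefore $S(t,s)$ is unitary.

\smallskip
{\bf (b)} For general $f_0$, choose $\chi\in C_c^\infty(\R)$ equal to $1$ within distance $1$ of $l([0,T])$, and set $G=-f_0'\chi+if_0\chi''$. For $t\le T$ and large $n$, the polygonal solution is
\begin{equation}\label{duhamel}
q_n(t)=f_0(t)\chi{\bf 1}_{x>l_n(t)}+S_n(t,0)\big(q_0-f_0(0)\chi\big)+\int_0^tS_n(t,s)G(s)\,ds .
\end{equation}
By dominated convergence, $q_n$ tends in $C([0,T];L^2)$ to the function $q$ given by (\ref{duhamel}) without the index $n$. The limit solves the equation in ${\bf D}$. Formula (\ref{flux}) shows that the primitives of the Neumann values converge uniformly.

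The difference of two solutions satisfying (\ref{bc}) has zero initial value, and so vanishes by the first claim of Proposition \ref{compare}. This completes the proof of part (i).

\smallskip
{\bf (c)} By the same claim, the solution of Proposition \ref{apriori}, started at a time $s$ from ${\cal F}_s$-measurable data, is the one given by $S(t,s)$. For $f_0=0$, part (ii) is therefore contained in (\ref{est}) and Proposition \ref{neumann}.

For general $f_0$, fix a non-random $\chi$. Since $\gamma<1$, multiplication by the indicator of a half line is bounded on $H^{\gamma/2}(\R)$, uniformly in the endpoint. The estimates just proved therefore apply to $S(\cdot,0)(q_0-f_0(0)\chi)$ and to each $S(\cdot,s)G(s)$. Also $\int_0^T\|G(s)\|_{H^{\gamma/2}}ds<\infty$.

Consider the event that $\chi=1$ within distance $1$ of $l([0,T])$. On this event, $q-f_0\chi{\bf 1}_{x>l(t)}$ is the superposition (\ref{duhamel}) of these solutions. Substituting in (\ref{flux}), with a cut-off equal to $1$ on the support of $\chi$, and using
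$$
d\int_{l(t)}^\infty\chi\,dx=-dl,\qquad\int_{l(t)}^\infty\chi''dx=0,
$$
we see that $f_1$ is the same superposition of their Neumann values. Minkowski's inequality gives (\ref{bc}) and $f_1\in H^{(\gamma-1)/4}(0,T)$ almost surely on this event. Countably many choices of $\chi$ exhaust the probability space. {\bf QED}

\begin{rem}\label{chaos}
{\em In the Brownian case with $f_0=0$, the solution can be written explicitly. Let $T_t=\exp(t(i+\nu)\partial_x^2)$ be the Dirichlet semigroup on the half line, which is given by the sine transform. Then
\begin{equation}\label{series}
u(t)=T_tq_0+\sum_{m\ge1}\sigma_0^m\!\!\int\limits_{0<t_1<\dots<t_m<t}\!\!
T_{t-t_m}\partial_xT_{t_m-t_{m-1}}\cdots\partial_xT_{t_1}q_0\;dB(t_1)\cdots dB(t_m),
\end{equation}
and the series converges in mean square for every $\sigma_0$.

To see this, use $T_{t-s}\phi$ as a test function in (\ref{weak}):
$$
(u(t),\phi)=(q_0,T_t\phi)-\sigma_0\int_0^t(u(s),\partial_xT_{t-s}\phi)\,dB(s).
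$$
Since $\sigma_0^2\int_0^\infty\|\partial_xT_s\phi\|^2ds=\|\phi\|^2$, this identity extends to all $\phi,q_0\in L^2$ and can be iterated. The remainder after the term of order $m$ is orthogonal to the Wiener chaoses of order at most $m$. By part (i) of the theorem, $u(t)$ is a square-integrable functional of $B$. Hence (\ref{series}) is its chaos expansion. Series of this type go back to \cite{VK}.

The Neumann value is obtained by inserting (\ref{series}) in (\ref{gr}). In particular, for smooth $q_0$,
$$
\E f_1(t)=\Big(1-\frac{i\sigma_0^2}2\Big)\,\partial_x(T_tq_0)\big|_{x=0}.
$$}
\end{rem}

\section{The optimality of the exponent and the loss of mass}\label{sharp}

{\bf Proof of Theorem \ref{main}, part (iii):}

{\bf (a)} Let $u$ be the process of Proposition \ref{apriori}, with $u_0=q_0$ normalised and any $\gamma<\gamma_*$. By part (i), $\|u(t)\|=\|q_0\|\ge\|u^\eps(t)\|$. The weak convergence of $u^\eps$ to $u$ is therefore strong. Since $\mu_x=ik\mu+u$ is bounded in $L^2$, we can let $\eps\to0$ in the averaged form of (\ref{mubal}):
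$$
2\av{\|R_ku\|^2}-\|R_kq_0\|^2=(2k_R-\sigma_0^2\kappa)\rho(k),\qquad\rho(k)=\av{|\hat u(k)|^2}.
$$
On the real axis put $m=2\rho-|\hat q_0|^2$. Conservation of mass gives $\int_\R m=0$. Let
$$
h(k)=\frac\kappa\pi\int_\R\frac{m(\xi)}{|\xi-k|^2}\,d\xi
$$
be the Poisson integral of $m$. By (\ref{planch}), the preceding identity becomes
\begin{equation}\label{harm}
h(k)=\big[2+2\kappa(2k_R-\sigma_0^2\kappa)\big]\rho(k)-|\hat q_0(k)|^2 .
\end{equation}

The bracket is negative in the sector $\{\theta_*<\theta<\pi\}$ translated by $-i/\sigma_0$. In that sector $-h\ge|\hat q_0|^2$, so $-h$ is a positive harmonic function. The sector has opening $\pi-\theta_*=\pi/(1+\gamma_*)$, and the imaginary axis runs through its interior. Mapping it to a half plane and using Harnack's inequality, we obtain
\begin{equation}\label{harnack}
-h(-i\kappa)\ge c\,\kappa^{-1-\gamma_*}\qquad\hbox{for large }\kappa,
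\end{equation}
with $c>0$.

\smallskip
{\bf (b)} Because $\int m=0$,
$$
-h(-i\kappa)=\frac1{\pi\kappa}\int_\R\frac{\xi^2m(\xi)}{\kappa^2+\xi^2}\,d\xi
\le\frac2{\pi\kappa}\int_\R\frac{\xi^2\rho(\xi)}{\kappa^2+\xi^2}\,d\xi .
$$
Multiply by $\kappa^{\gamma_*}$ and integrate over large $\kappa$. The left hand side diverges by (\ref{harnack}), and the right hand side is at most $C\int|\xi|^{\gamma_*}\rho(\xi)\,d\xi$. Hence $I_1(\gamma_*)=\infty$.

Next, (\ref{harm}) gives $2\sigma_0^2\kappa^2\rho(-i\kappa)\ge-h(-i\kappa)-|\hat q_0(-i\kappa)|^2$. By Lemma \ref{rays}, $\int_0^\infty\kappa^{\gamma_*}|\hat q_0(-i\kappa)|^2d\kappa<\infty$. Therefore, for every $\kappa_0>0$,
\begin{equation}\label{div}
\int_{\kappa_0}^\infty\kappa^{\gamma_*+2}\rho(-i\kappa)\,d\kappa=\infty .
\end{equation}
The inequality $|\hat u(-i\kappa)|^2\le\kappa^{-1}\int_0^\infty\re^{-\kappa x}|u|^2dx$ bounds this integral by $CI_2(\gamma_*)$. Hence $I_2(\gamma_*)=\infty$.

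\smallskip
{\bf (c)} Let $a=(i+\nu)\kappa^2-1$, with $\kappa$ so large that ${\rm Re}\,a\ge\nu\kappa^2/2$. Solving (\ref{V}) from $t=\infty$ gives
$$
V(t)+\kappa\sigma_0\int_t^\infty\re^{-a(s-t)}V(s)\,dB(s)=W(t),\qquad
W(t)=i\int_t^\infty\re^{-a(s-t)}\re^{-s}dF(s).
$$
The two terms on the left are orthogonal in mean square, so $\E|V(t)|^2\le\E|W(t)|^2$ for $t>0$. As a function on $\R$, $W$ has Fourier transform $i\tilde g(\omega)/(a-i\omega)$, and $|a-i\omega|^2\ge c(\kappa^4+\omega^2)$. Thus
$$
\rho(-i\kappa)\le C\,\E\int_\R\frac{|\tilde g(\omega)|^2}{\kappa^4+\omega^2}\,d\omega .
$$
Since $\gamma_*<1$,
$$
\int_1^\infty\frac{\kappa^{\gamma_*+2}\,d\kappa}{\kappa^4+\omega^2}\le C(1+|\omega|)^{(\gamma_*-1)/2}.
$$
For large $\kappa_0$, the integral in (\ref{div}) is therefore at most $CI_3(\gamma_*)$. {\bf QED}

\medskip
We now show that mass can be lost, even for a convex boundary that is smooth except at its endpoint.

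\begin{prop}\label{loss}
There are $T>0$ and an increasing curve $l\in C[0,T]\cap C^\infty[0,T)$, with $l(0)=0$, $l''>0$ and
$$
|l(t)-l(s)|\le C\Big(|t-s|\,\log\log\frac1{|t-s|}\Big)^{1/2},
$$
for which (\ref{ibvp}) with $f_0=0$ has a solution on $0\le t<T$ satisfying $\|q(t)\|=1$ and
$$
|q(x,t)|^2dx\to\delta_{l(T)}\qquad\hbox{as }t\to T .
$$
In particular $q(t)\to0$ weakly in $L^2$, and $q$ has no extension in $C([0,T];L^2)$.
\end{prop}

{\bf Proof:} {\bf (a)} Take $T$ small and set
$$
\lambda=\sqrt{T-t},\qquad\tau=-\log(T-t),\qquad a=3\sqrt{\log\tau}.
$$
Define $l$ by $l''=2a\lambda^{-3}$ and $l(0)=l'(0)=0$. Then $0\le l'\le4a/\lambda$. Since $l$ is convex, its largest increments occur at $t=T$, and the stated modulus follows. With $y=x-l(t)$, the substitution
\begin{equation}\label{lens}
q=\lambda^{-1/2}\exp\Big(\frac{il'y}2+\frac{i\lambda'y^2}{4\lambda}+\frac i4\int_0^tl'^2ds\Big)\,w\Big(\frac y\lambda,\tau\Big)
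\end{equation}
transforms the equation into
$$
iw_\tau=H_aw,\qquad H_a=-\partial_z^2+az-\frac{z^2}{16},\qquad z>0,\quad w|_{z=0}=0 .
$$
It preserves the $L^2$ norm, and it converts the $L^1_\tau L^2_z$ norm of a residual into the $L^1_tL^2_x$ norm of the corresponding residual. We construct an approximate solution which stays in the potential well at $z=0$.

\smallskip
{\bf (b)} Let $v$ be smooth and nondecreasing, equal to $\zeta-\zeta^2/16$ on $[0,1]$, and constant for $\zeta\ge2$. Let
$$
\tilde H_a=-\partial_z^2+V_a,\qquad V_a(z)=a^2v(z/a),
$$
with the Dirichlet condition. In the variable $a^{1/3}z$, the min--max principle shows that the two lowest eigenvalues of $a^{-2/3}\tilde H_a$ converge, as $a\to\infty$, to those of the Airy operator $-\partial_z^2+z$. So for large $a$ the lowest eigenvalue $E=O(a^{2/3})$ is separated from the rest of the spectrum by at least $1$.

Let $\psi$ be the positive normalised ground state. Then $\partial_a\psi\perp\psi$, and we define $\eta\perp\psi$ by $(\tilde H_a-E)\eta=\partial_a\psi$. The first two $a$-derivatives of $V_a$ are bounded functions of size $O(a)$. By the spectral gap, the norms of $\partial_a\psi$, $\eta$ and $\partial_a\eta$ are $O(a^N)$ for some fixed $N$.

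We also need exponential decay. Let $\Phi=\frac a4(z-\frac a2)_+$. If $(\tilde H_a-E)\phi=g$, then
$$
\|(\re^\Phi\phi)'\|^2+\int(V_a-E-\Phi'^2)\re^{2\Phi}|\phi|^2dz={\rm Re}\,(\re^\Phi g,\re^\Phi\bar\phi),
$$
as is justified by first truncating $\Phi$. For $z>a/2$ and large $a$ we have $V_a-E-\Phi'^2\ge a^2/4$. Hence
$$
\|\re^\Phi\phi\|\le C\big(\|\phi\|+\|\re^\Phi g\|\big).
$$
We apply this successively to $\psi$, to $\partial_a\psi$, for which $g=(\partial_aE-\partial_aV_a)\psi$, and to $\eta$. After increasing $N$, this gives $\|\re^\Phi\psi\|\le C$ and $\|\re^\Phi\eta\|\le Ca^N$.

\smallskip
{\bf (c)} Let a dot denote $d/d\tau$, and put $\tilde w=\re^{-i\int E\,d\tau}(\psi+i\dot a\eta)$. A direct computation gives
$$
(i\partial_\tau-\tilde H_a)\tilde w=-\re^{-i\int E\,d\tau}\big(\ddot a\,\eta+\dot a^2\partial_a\eta\big),
$$
which has norm $O(a^N\tau^{-2})$. The function $H_a-\tilde H_a$ is supported in $z\ge a$, where it is $O(z^2)$. Therefore
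$$
\|(H_a-\tilde H_a)\tilde w\|\le Ca^{N+2}\re^{-a^2/8}=Ca^{N+2}\tau^{-9/8}.
$$
Both errors are integrable in $\tau$. Also $\|\tilde w\|\to1$, and the mass of $\tilde w$ in $z>a$ tends to zero.

Let $\tilde q$ correspond to $\tilde w$ under (\ref{lens}). In the moving frame, the Hamiltonian $-\partial_y^2+il'\partial_y$ is self-adjoint on the fixed domain $X$ and depends smoothly on $t<T$. It therefore generates a unitary propagator $S(t,s)$ for $s,t<T$. The function $\tilde q$ belongs to this domain and has a residual in $L^1(0,T;L^2)$. By Duhamel's formula, the limit
$$
q(t)=\lim_{s\to T}S(t,s)\tilde q(s)
$$
exists, has norm $1$, and satisfies $\|q(t)-\tilde q(t)\|\to0$ as $t\to T$. The mass of $\tilde q$ concentrates in $0<x-l(t)<a\lambda$, and $a\lambda\to0$. {\bf QED}

\section{Conclusions}

The ODE (\ref{ode}) is the $x$-part of the Lax pair used in the unified transform \cite{F97}. In \cite{FP07}, the spectral analysis of the $t$-part, restricted to the boundary, is used to invert the global relation. There the relevant eigenfunctions change their behaviour across the line $2k_R=l'(t)$. The same expression $2k_R-l'(t)$ is the coefficient in the mass balance (\ref{mubal}) for a smooth boundary. For a Brownian boundary the line has no meaning, but after averaging it is replaced by the ray $2k_R=\sigma_0^2\kappa$. This ray leaves a sector of opening $\pi-\theta_*<\pi$ for every $\sigma_0$, which is why $\gamma_*$ is always positive and mass is never lost.

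The closest earlier results concern parabolic equations. Krylov \cite{Kr} proved that a Brownian path is a regular lateral boundary for the heat equation, and Gerencs\'er \cite{Ge} obtained boundary H\"older estimates for a general class of parabolic stochastic equations. Ledger \cite{Le} found the sharp mean-square boundary regularity for a parabolic equation with transport noise on the half line. The idea that second moments lead to an exponent determined by an angle is already present in his work, where the angle is that of a wedge for a planar Brownian motion. These arguments rely on positivity or on a probabilistic representation, and neither is available for (\ref{ibvp}).

For the Schr\"odinger equation, Beceanu and Soffer \cite{BS1,BS2} studied potentials in rough and in Brownian motion. In that setting the existence of a unitary evolution is not in doubt, whereas for a hard wall it is the main question. Proving conservation of probability by means of an auxiliary positive quadratic form is a standard strategy for quantum dynamical semigroups \cite{CF}. What is new here is the family $Q_\theta^\Lambda$, which removes the boundary flux and reaches the optimal exponent.

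Proposition \ref{loss} uses standard tools: an expanding frame as in \cite{BK}, a first-order adiabatic correction, and an Agmon estimate. The iterated logarithm recalls Petrovskii's criterion for the heat equation. Boundary point regularity for Schr\"odinger equations is discussed in \cite{GK}.

Three questions are not settled here. The exponent $\gamma_*$ is shown to be optimal in mean square, and the almost sure exponent could be larger. We have not decided whether mass is conserved for every H\"older-$\frac12$ boundary, with arbitrary constant. Finally, we have not tried to weaken the hypothesis $f_0\in H^1_{\rm loc}$ to the scaling regularity $H^{(\gamma+1)/4}$.

\begin{thebibliography}{99}
\bibitem{BS1} M. Beceanu and A. Soffer, The Schr\"odinger equation with a potential in rough motion, arXiv:1103.0521.
\bibitem{BS2} M. Beceanu and A. Soffer, The Schr\"odinger equation with potential in random motion, arXiv:1111.4584.
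\bibitem{BK} M.V. Berry and G. Klein, Newtonian trajectories and quantum waves in expanding force fields, {\em J. Phys. A} {\bf 17} (1984), 1805--1815.
\bibitem{CF} A.M. Chebotarev and F. Fagnola, Sufficient conditions for conservativity of minimal quantum dynamical semigroups, arXiv:funct-an/9711006.
\bibitem{F97} A.S. Fokas, A unified transform method for solving linear and certain nonlinear PDEs, {\em Proc. R. Soc. Lond. A} {\bf 453} (1997), 1411--1443.
\bibitem{FP07} A.S. Fokas and B. Pelloni, The generalised Dirichlet to Neumann map for moving initial-boundary value problems, arXiv:math-ph/0611009.
\bibitem{FP12} A.S. Fokas and B. Pelloni, Generalized Dirichlet-to-Neumann map in time-dependent domains, {\em Stud. Appl. Math.} {\bf 129} (2012), 51--90.
\bibitem{FPX} A.S. Fokas, B. Pelloni and B. Xia, Evolution equations on time-dependent intervals, arXiv:1908.03729.
\bibitem{GK} V.A. Galaktionov and I.V. Kamotski, Refined scattering and Hermitian spectral theory for linear higher-order Schr\"odinger equations, arXiv:1107.3067.
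\bibitem{Ge} M. Gerencs\'er, Boundary regularity of stochastic PDEs, {\em Ann. Probab.} {\bf 47} (2019), 804--834.
\bibitem{Kr} N.V. Krylov, Brownian trajectory is a regular lateral boundary for the heat equation, {\em SIAM J. Math. Anal.} {\bf 34} (2003), 1167--1182.
\bibitem{Le} S. Ledger, Sharp regularity near an absorbing boundary for solutions to second order SPDEs in a half-line with constant coefficients, arXiv:1303.6894.
\bibitem{LR} W. Liu and M. R\"ockner, {\em Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.
\bibitem{VK} A.Yu. Veretennikov and N.V. Krylov, On explicit formulas for solutions of stochastic equations, {\em Math. USSR Sbornik} {\bf 29} (1976), 239--256.
\end{thebibliography}

\end{document}
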